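\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\def\C{{\bf C}}
\def\R{{\bf R}}
\def\Z{{\bf Z}}
\def\CP{{\bf CP}}
\def\O{{\cal O}}
\def\F{{\cal F}}
\def\L{{\cal L}}
\def\K{{\cal K}}
\def\d{\partial}
\def\db{\bar\partial}
\def\ep{\varepsilon}

\title{Commutative Rings of Scalar Differential Operators
Connected with Jacobian Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every Jacobian of dimension $g$ we construct a rank one commutative ring of scalar differential operators in $g$ variables whose eigenvalues generate the field of Abelian functions. Nakayashiki's construction requires matrices of size $g!$. We prove that the existence of one such operator, with a leading monomial and a theta-functional eigenfunction, characterizes Jacobians among indecomposable principally polarized Abelian varieties.
\end{abstract}

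\section{Introduction}

We show that on a Jacobian variety the commuting matrix operators of Nakayashiki~[1] have scalar counterparts, and we obtain from this a solution of the Riemann--Schottky problem. Let $X$ be the Jacobian of an arbitrary Riemann surface of genus $g$. For suitable linear coordinates $x_1,\dots,x_g$ and points $c_1,\dots,c_g$, the function
$$
\psi(x,z)=\frac{\theta(z+x)}{\theta(z)\theta(x)}
\exp\Bigl(-\sum_{j=1}^g x_j\,\d_j\log\theta(z-c_j)\Bigr),\qquad z\in X,
$$
is a common eigenfunction of a commutative ring of {\it scalar} differential operators in $x_1,\dots,x_g$. The ring has rank one, and its eigenvalues generate the field of all meromorphic functions on $X$ (Theorem~1).

Conversely, let $X$ be any indecomposable principally polarized Abelian variety, and let no coordinate axis be tangent to a proper Abelian subvariety. Replace the logarithmic derivatives in the exponent by arbitrary meromorphic functions with the same periods. If $\psi$ is then an eigenfunction of a single scalar operator with a leading monomial $\d_1^{m_1}\cdots\d_g^{m_g}$, then $X$ is a Jacobian (Theorem~2). Neither the order of the operator nor the poles of the exponent are restricted.

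In two variables there is a very simple example. For every smooth real doubly periodic solution of the equation $\d\db u+4\sinh u=0$, the Bloch variety of the real elliptic operator
$$
(e^{u}\d\db+2)(e^{-u}\d\db+2)
$$
is parametrized by the symmetric square of an algebraic curve (Theorem~3). For a curve of genus 2 this surface is birational to an Abelian surface.

Two-dimensional operators that are finite-gap at one energy level were found by Dubrovin, Krichever, and Novikov~[2]. Feldman, Kn\"orrer, and Trubowitz~[3] proved that a two-dimensional Schr\"odinger operator with a smooth real periodic potential is finite-gap at all energies only when the variables separate. Following an idea of Sato, Nakayashiki~[1] turned to matrix operators. He represented the ring of Abelian functions with poles on a nonsingular theta divisor by operators of size $g!\times g!$. Mironov~[4] computed these operators for $g=2$, and studied their real forms in~[5]. Rothstein~[6] extended the construction to Cohen--Macaulay varieties, the size of the matrices being the degree of the polar divisor. Kasman and Previato~[7] drew attention to the lack of a scalar theory.

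The scalar examples of rank one known to us come from ordinary differential operators, from Darboux transformations of operators with constant coefficients~[7], or from Calogero--Moser systems~[8,\,9]. An obstacle to using Abelian varieties is that, for a scalar ring with constant principal symbols, the divisor at infinity is unirational (see~[10]). We avoid it by giving each variable its own translate of the theta divisor. The order of an operator is then read off at a common point of these translates.

Jacobians were characterized by the KP equation by Shiota~[11], and by its auxiliary linear equations by Krichever~[12]. Those equations have a fixed form, and their spectral parameter lies on the curve. In Theorem~2 the equation has arbitrary order and the spectral parameter ranges over all of $X$. We do not use the results of [11,\,12], but we borrow from~[12] the idea of studying a linear equation near the theta divisor. We do not know whether the assumptions on the leading term and on the form of $\psi$ can be dropped.

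In Section~2 we define the Baker--Akhiezer functions and state Theorems~1 and~2.

In Section~3 we construct the scalar operators on a blow-up of a symmetric power of the curve. The function $\psi$ itself is a classical many-point version of Krichever's function~[13] (compare~[14]). The new point is that it alone generates a free module over the differential operators.

In Section~4 we prove Theorem~2. An operator determines $g$ curves in $X$, whose degrees are $e_1g,\dots,e_gg$ for some positive integers $e_j$. We show that one of these integers equals 1.

In Section~5 we find the Bloch variety of the fourth-order operator.

\section{Baker--Akhiezer Functions on Abelian Varieties}

Let $X=\C^g/(\Z^g+\Omega\Z^g)$, $g\ge2$, be a principally polarized Abelian variety. Its theta function satisfies
$$
\theta(z+\Omega N+N')=\exp(-\pi i\langle\Omega N,N\rangle-2\pi i\langle N,z\rangle)\,\theta(z),
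\qquad N,N'\in\Z^g .
$$
We write $\Theta$ for the theta divisor and $A_\Theta$ for the ring of Abelian functions with poles only on $\Theta$. The variety is {\it indecomposable} if $\Theta$ is irreducible. We denote by $\L_x$ the line bundle on $X$ with the section $z\mapsto\theta(z+x)$, and also its pullbacks.

Choose a basis $U_1,\dots,U_g$ of $\C^g$. Write $x=\sum x_jU_j$, and let $\d_j$ be the derivative along $U_j$. By {\it exponents} we mean meromorphic functions $\zeta_1,\dots,\zeta_g$ on $\C^g$ such that
$$
\zeta_j(z+\Omega N+N')=\zeta_j(z)+2\pi i\langle N,U_j\rangle. \eqno{(1)}
$$
Put
$$
\varphi(x,z)=\frac{\theta(z+x)}{\theta(x)},\qquad
\psi(x,z)=\frac{\varphi(x,z)}{\theta(z)}\exp\Bigl(\sum_{j=1}^g x_j\zeta_j(z)\Bigr).
$$
Condition (1) says that the {\it Baker--Akhiezer function} $\psi$ is single-valued in $z\in X$. In [1,\,4] the exponents are $\zeta_j=-\d_j\log\theta(z)$, and $\psi$ is one of the $g!$ generators of a free module. All other exponents are obtained from these by adding Abelian functions.

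For multi-indices, $\beta\le\alpha$ means that $\beta_j\le\alpha_j$ for all $j$. We put $|\beta|=\sum\beta_j$ and denote the unit multi-indices by $\ep_j$. Let $\nabla_j=\d_j+\zeta_j$, where $\d_j$ acts on $x$. For $L=\sum a_\beta(x)\d^\beta$, the equation $L\psi=\lambda(z)\psi$ takes the form
$$
\sum_\beta a_\beta(x)\nabla^\beta\varphi=\lambda\varphi. \eqno{(2)}
$$
We say that $L$ has a {\it leading monomial} if
$$
L=\d^m+\sum_{\beta\le m,\ \beta\ne m}a_\beta(x)\d^\beta,\qquad m_1,\dots,m_g\ge1,
$$
with coefficients holomorphic in some domain of $\C^g$.

Now let $X$ be the Jacobian of a Riemann surface $\Gamma$. Take distinct points $p_1,\dots,p_g$ whose sum is a nonspecial divisor, and local parameters $t_j$ at them. Let $\omega$ be the vector of normalized holomorphic differentials. The vectors $U_j=-(\omega/dt_j)(p_j)$ form a basis. The classes $D-\sum p_i$, where $D\ge p_j$ is effective of degree $g$, form a translate $\Theta+c_j$ of the theta divisor.

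\medskip
{\bf Theorem 1.}
{\sl Put $\zeta_j=-\d_j\log\theta(z-c_j)$. There are a ring $R$, whose field of fractions is the field of all meromorphic functions on $X$, and a ring embedding
$$
L:R\to A_\Theta[\d_1,\dots,\d_g]
$$
such that $L(\lambda)\psi=\lambda\psi$. The ring $L(R)$ contains an operator with a leading monomial. It has rank one: for general $z$, every common eigenfunction with the eigenvalues $\lambda(z)$ is proportional to $\psi(x,z)$.}

\medskip
{\bf Theorem 2.}
{\sl An indecomposable principally polarized Abelian variety $X$ is a Jacobian if and only if there exist a basis $U_1,\dots,U_g$, no vector of which is tangent to a proper Abelian subvariety, and exponents $\zeta_1,\dots,\zeta_g$ such that $L\psi=\lambda(z)\psi$ for some scalar operator $L$ with a leading monomial and some function $\lambda$.}

\medskip
If $X$ is simple, the condition on the basis holds automatically.

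\section{A Commutative Ring of Scalar Differential Operators}

In Lemma~1 we prove that the Baker--Akhiezer module is free of rank one. In Lemma~2 we show that the ring acting on it is large. The proof of Lemma~1 is inductive, so we begin with any number $n$ of distinct points $p_1,\dots,p_n\in\Gamma$.

Let $u_j$ be an Abelian integral with zero $a$-periods and the only pole $u_j=t_j^{-1}+O(1)$ at $p_j$. By the bilinear relations, its vector of $b$-periods is $2\pi iU_j$. For a point $D=P_1+\dots+P_n$ of the symmetric power $\Gamma^{(n)}$ put
$$
z(D)=\sum_{l=1}^n\int_{p_l}^{P_l}\omega,\qquad \zeta_j(D)=\sum_{l=1}^n u_j(P_l).
$$
Along closed paths these functions change together as in (1).

Suppose that a divisor contains $p_j$ with multiplicity $r\ge1$. For nearby divisors, the $r$ points close to $p_j$ are the roots of a polynomial $t_j^r+\dots+at_j+b$, where $a=1$ if $r=1$. Its lower coefficients are part of a coordinate system on $\Gamma^{(n)}$, and $\zeta_j+a/b$ is holomorphic. Hence the indeterminacy of $\zeta_j$ is removed by blowing up the subvariety $\{D\ge2p_j\}=\{a=b=0\}$.

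Let $Y_n$ be the result of these $n$ blow-ups. They involve disjoint groups of coordinates, so $Y_n$ is a smooth projective variety. The function $\zeta_j$ has a simple pole on the proper transform $F_j$ of $\{D\ge p_j\}$ and no other poles, and $w_j=1/\zeta_j$ is a local equation of $F_j$. Two branches of $w_j$ agree modulo $w_j^2$. Thus the normal bundle of $F_j$ is trivial.

The divisor $F_j$ is the variety $Y_{n-1}$ built from the points $p_i$, $i\ne j$, with the same $z$ and, up to constants, the same $\zeta_i$. The divisors $F_1,\dots,F_n$ meet at the point $o=p_1+\dots+p_n$. There $z=0$ and $w_1,\dots,w_n$ are local coordinates.

For $\alpha\ge0$ put $V_\alpha(x)=H^0(Y_n,\L_x(\sum\alpha_jF_j))$. By (1), $\nabla_j$ preserves the transformation law of $\theta(z+x)$ in $z$. Hence $\nabla^\beta\varphi\in V_\beta(x)$.

\medskip
{\bf Lemma 1.}
{\sl If $\theta(x)\ne0$, then the sections $\nabla^\beta\varphi$, $0\le\beta\le\alpha$, form a basis of $V_\alpha(x)$.}

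{\sc Proof.}
Near $o$ we have $\nabla^\beta\varphi=w^{-\beta}(1+O(w))$, so these sections are independent. It remains to show that $\dim V_\alpha(x)\le\prod(\alpha_j+1)$.

Let $f\in V_0(x)$. Then $f$ descends to $\Gamma^{(n)}$. Fix $P_2,\dots,P_n$ close to $p_2,\dots,p_n$ and let $P_1$ vary. The function $\theta(z+x)$ does not vanish at $P_1=p_1$. By Riemann's theorem, its zeros form a nonspecial divisor of degree $g$. Hence the meromorphic function $f/\theta(z+x)$ does not depend on $P_1$. The same holds near $o$ for the other points, so this function is constant and $\dim V_0(x)=1$.

If $\alpha_j>0$, consider the map $f\mapsto(w_j^{\alpha_j}f)|_{F_j}$ on $V_\alpha(x)$. Its kernel is $V_{\alpha-\ep_j}(x)$. Its image lies in the corresponding space on $Y_{n-1}$ with the multi-index $(\alpha_i)_{i\ne j}$. Induction on $n$ and $|\alpha|$ gives the required bound. This proves Lemma~1.

\medskip
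Put $F=F_1+\dots+F_n$, and let $R$ be the ring of meromorphic functions on $Y_n$ with poles only on $F$.

\medskip
{\bf Lemma 2.}
{\sl The ring $R$ generates the function field of $Y_n$. For some $l\ge1$ it contains a function with the expansion $(w_1\cdots w_n)^{-l}(1+O(w))$ at $o$.}

{\sc Proof.}
Each $F_j$ is nef, since its normal bundle is trivial. Let $Z\ni o$ be an irreducible subvariety of dimension $d\ge1$. Choose $j$ with $Z\not\subset F_j$. One component of $Z\cap F_j$ contains $o$, so by induction on $d$
$$
F^d\cdot Z\ge F^{d-1}\cdot F_j\cdot Z>0. \eqno{(3)}
$$
In particular $F$ is big, which gives the first assertion. By Nakamaye's theorem [15, Theorem 10.3.5], the stable base locus of a nef and big divisor $F$ lies in the union of the subvarieties $Z$ of positive dimension with $F^{\dim Z}\cdot Z=0$. Hence some section of some $\O(lF)$ does not vanish at $o$. This proves Lemma~2.

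\medskip
{\sc Proof of Theorem 1.}
Take $n=g$. The Abel map $Y_g\to X$ is birational, and $\zeta_j$ becomes an exponent with a simple pole on $\Theta+c_j$. The Abelian function $\zeta_j+\d_j\log\theta(z-c_j)$ has at most a simple pole on this divisor and no other poles. So it is a constant, which we make zero by the choice of $u_j$.

If $\lambda\in R$, then $\lambda\varphi\in V_\alpha(x)$ for some $\alpha$. By Lemma~1, equation (2) holds with unique coefficients $a_\beta(x)$, $\beta\le\alpha$. By Cramer's rule they are meromorphic, and holomorphic where $\theta(x)\ne0$. A shift of $x$ by a period multiplies $\varphi$ by a factor independent of $x$. Uniqueness therefore gives $a_\beta\in A_\Theta$. Put $L(\lambda)=\sum a_\beta\d^\beta$. Uniqueness also shows that $L$ is a ring embedding. The function of Lemma~2 gives an operator with the leading monomial $\d_1^l\cdots\d_g^l$.

It remains to find the rank. The quotients $\d_j\psi/\psi$ are rational functions on $X\times X$. By Lemma~2 we can write each of them as
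$$
\frac{\d_j\psi}{\psi}=\frac{\sum_s b_s(x)\nu_s(z)}{\sum_s a_s(x)\mu_s(z)},\qquad \mu_s,\nu_s\in R .
$$
The operator $\sum a_s\d_jL(\mu_s)-\sum b_sL(\nu_s)$ annihilates $\psi$, so it is zero. For general $z$, apply it to a common eigenfunction $f$. We obtain $\d_j(f/\psi)=0$ for every $j$. This proves Theorem~1.

\medskip
The coefficients can be made real, smooth, and periodic. Let $\Gamma$ be a real curve with $g+1$ ovals, $g$ of which are the $a$-cycles. Take the $p_j$ on one oval and take real $t_j$. Then the $U_j$ are real. After adding constants to the $\zeta_j$, the functions $z$ and $\zeta_j$ are real at the real points near $o$. By uniqueness, $L(\lambda)$ is real on $\R^g$ for real $\lambda$, and such $\lambda$ span $R$. The coefficients are $\Z^g$-periodic. They have no singularities on $\R^g$, because $\Omega$ is purely imaginary and so $\theta>0$ on $\R^g$ by the Poisson summation formula.

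\section{Proof of the Characterization of Jacobians}

The necessity in Theorem~2 follows from Theorem~1. Indeed, a Jacobian has countably many proper Abelian subvarieties, and $U_j$ is tangent to a given one for only finitely many $p_j$.

From now on we assume that $X$, $U_j$, $\zeta_j$, and $L$ are as in Theorem~2. In Lemmas~3 and~4 we recover the divisors $F_j$ and the point $o$. In Lemmas~5 and~6 we study the curves cut out by $g-1$ of these divisors and define the integers $e_j$. In Lemmas~7--9 we compare the poles of the adjoint eigenfunction with the vanishing of a cohomology group.

We use two elementary facts. First, $\d_V\theta$ does not vanish identically on $\Theta$ if $V\ne0$. Otherwise $\d_V\log\theta$ would be entire with periodic derivatives, hence affine, which its periods do not allow. Second, an Abelian function annihilated by $\d_j$ is constant, because its stabilizer is an algebraic subgroup tangent to $U_j$.

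Let $B_j$ be the $\CP^1$-bundle over $X$ with the fiber coordinate $\zeta_j$, glued by the rule (1). Let $Y$ be the closure of the graph of $(\zeta_1,\dots,\zeta_g)$ in $B_1\times_X\dots\times_XB_g$. This is a projective variety, possibly singular, and the projection $\sigma:Y\to X$ is birational. Put $w_j=1/\zeta_j$. Let $F_j$ be the Cartier divisor $w_j=0$ on $Y$, and let $F=\sum F_j$. As before, $F_j$ has trivial normal bundle and is nef. Dividing (2) by $\varphi$ for various $x$, we see that $\lambda$ is a section of $\O_Y(\sum m_jF_j)$.

\medskip
{\bf Lemma 3.}
{\sl Every complete curve in $B_j$ meets the section $\zeta_j=\infty$.}

{\sc Proof.}
Suppose that an irreducible curve does not. Then it is not a fiber. On its normalization the function
$$
\zeta_j-\pi\langle({\rm Im}\,\Omega)^{-1}U_j,\,z-\bar z\rangle
$$
is single-valued and harmonic, hence constant. So $\langle({\rm Im}\,\Omega)^{-1}U_j,d\bar z\rangle=0$ on the curve. This means that $U_j$ is orthogonal, for the Hermitian form of the polarization, to the nonzero Abelian subvariety generated by the curve. Then $U_j$ is tangent to the complementary Abelian subvariety, contrary to assumption. This proves Lemma~3.

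\medskip
{\bf Lemma 4.}
{\sl The divisors $F_1,\dots,F_g$ have exactly one common point $o$. The variety $Y$ is smooth at $o$, with local coordinates $w_1,\dots,w_g$. The divisor $F$ is ample.}

{\sc Proof.}
Let $Z\subset Y$ be irreducible with $\dim\sigma(Z)=d\ge1$. By Lemma~3, $\sigma(Z\cap F_j)$ meets every complete curve in $\sigma(Z)$. So it is nonempty and has dimension at least $d-1$. Applying this successively for $j=1,\dots,g$, we find that $\bigcap F_j$ is nonempty. We regard it as a subset of $X$.

Multiply the left-hand side of (2) by $w^m/\varphi$. We obtain a polynomial in $w$,
$$
\Phi(x;z,w)=1+\sum_jw_j\bigl(m_j\d_j\log\varphi+a_{m-\ep_j}(x)\bigr)+O(|w|^2), \eqno{(4)}
$$
whose value does not depend on $x$ when $(z,w)\in Y$. For $z\in\bigcap F_j$, let $W_z$ be the space of those $v\in\C^g$ for which $\sum v_j(m_j\d_j\log\varphi+a_{m-\ep_j})$ does not depend on $x$. It contains every limit of $w/|w|$ along a sequence in $Y$ tending to $z$. Hence $W_z\ne0$.

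The spaces $W_z$ for distinct $z$ are linearly independent. Indeed, a relation $\sum_sv^s=0$ with $v^s\in W_{z_s}$ gives
$$
\sum_s\d_{V_s}\log\theta(z_s+x)={\rm const},\qquad V_s=\sum_jm_jv^s_jU_j,
$$
and the poles show that all $V_s=0$. So $\bigcap F_j$ is finite. At each of its points the map $w$ from the germ of $Y$ to $(\C^g,0)$ is therefore finite and surjective. This gives $W_z=\C^g$, and so there is only one point $o$.

Shifting $z$ and $x$ in opposite directions, we may assume that $\sigma(o)=0$. This conjugates $L$ by a function and keeps the leading monomial. Suppose that $w$ is not injective near $o$. Then there are pairs of distinct points $(z,w),(z',w)\in Y$ tending to $o$. Divide $\Phi(x;z,w)-\Phi(x;z',w)$ by $|w|\,|z-z'|$ and pass to a limit. We find that $\d_V\d_{V'}\log\theta(x)$ is constant for some nonzero $V,V'$. But this function has a double pole on $\Theta$. Hence $w$ is a finite bijection of the reduced germ $(Y,o)$ onto a smooth germ, and so an isomorphism.

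Finally, let $Z\subset Y$ be irreducible of positive dimension. Some $F_j$ meets $Z$ and does not contain it. If $\sigma(Z)$ is a point, take $j$ for which $\zeta_j$ is nonconstant on $Z$. Otherwise take any $j$ with $Z\not\subset F_j$ and use Lemma~3. By induction (3) holds for every $Z$, and $F$ is ample by the Nakai--Moishezon criterion. This proves Lemma~4.

\medskip
We now use formal operators $\sum_{\beta\le\alpha}b_\beta(x)\d^\beta$, $\beta\in\Z^g$, as in the theory of Schur and Sato. At $o$ we have expansions
$$
\varphi=\sum_{\gamma\ge0}\varphi_\gamma(x)w^\gamma,\qquad \lambda=w^{-m}(1+O(w)).
$$
Here $\varphi_0=1$, and each $\varphi_\gamma$ has at most a simple pole on $\Theta$. Put $S=\sum\varphi_\gamma\d^{-\gamma}$, and let $\lambda(\d)$ be obtained by substituting $w_j=\d_j^{-1}$. Equation (2) says that
$$
L=S\lambda(\d)S^{-1}. \eqno{(5)}
$$
So the $a_\beta$ are determined by (2) and are meromorphic on $\C^g$ with poles only on $\Theta$. They are periodic, as in Section~3.

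Say that an operator has weight at most $s$ if it involves only $\d^\beta$ with $|\beta|\le s$, and the coefficient of $\d^\beta$ has a pole of order at most $s-|\beta|$ on $\Theta$. Weights add under multiplication, and $S^{\pm1}$ have weight at most 0. By (5), $a_\beta$ has a pole of order at most $|m-\beta|$.

For a nonempty set $T\subset\{1,\dots,g\}$, let $L_T$ be the coefficient of $\prod_{i\notin T}\d_i^{m_i}$ in $L$. It is an operator in the $\d_j$, $j\in T$. Let $\lambda_T$ be the restriction of $\lambda\prod_{i\notin T}w_i^{m_i}$ to the scheme $\bigcap_{i\notin T}F_i$. On this scheme (2) holds with $L_T$ and $\lambda_T$ in place of $L$ and $\lambda$. For $T=\{j\}$ we denote the scheme by $C_j$ and the eigenvalue by $\lambda_j$. Note that $C_j$ is a closed subscheme of $B_j$. It plays the part of a tangential cover in the theory of elliptic solitons~[16].

\medskip
{\bf Lemma 5.}
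{\sl The scheme $C_j$ is a reduced irreducible curve. For $a\ge0$ and general $x$, the sections $\varphi,\nabla_j\varphi,\dots,\nabla_j^a\varphi$ form a basis of $H^0(C_j,\L_x(aF_j))$.}

{\sc Proof.}
The scheme $C_j$ meets $F_j$ only at $o$, where it is a smooth curve. By Lemma~3 it is an irreducible curve, possibly with embedded and isolated points. In particular $C_j\setminus o$ is affine.

Let $K$ be the field of Abelian functions of $x$. Consider the line bundle on $X\times C_j$ with the factors of automorphy of $\varphi$. Let $H$ be the $K$-space of its sections over $C_j\setminus o$ at the generic point $x$. The operator $\nabla_j$ acts on $H$. Since $\nabla_j^a\varphi$ has a pole of order exactly $a$ at $o$, the space $Q=H/K[\nabla_j]\varphi$ is finite-dimensional. It suffices to prove that $Q=0$. This gives the basis. It also shows that a section is determined by its expansion at $o$, which excludes embedded and isolated points.

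Suppose that $Q\ne0$. By the equation for $L_{\{j\}}$, multiplication by $\lambda_j$ acts on $Q$. It commutes with $\nabla_j$, so the coefficients of its characteristic polynomial are annihilated by $\d_j$ and are constants. Let $c\in\C$ be an eigenvalue and $Z$ the finite scheme $\lambda_j=c$. Then $Q/(\lambda_j-c)Q$ is a nonzero quotient of the space $H_Z$ of sections over $Z$. The composition factors of the $K[\nabla_j]$-module $H_Z$ are the one-dimensional modules $H_p=K\varphi_p$, where $p\in Z$ and $\varphi_p$ is the value of $\varphi$ at $p$. So there is a nonzero homomorphism $h:H_Z\to H_p$ with $h(\varphi)=0$. We reach a contradiction by showing that every homomorphism $H_Z\to H_p$ is a constant multiple of restriction.

First consider a nonzero homomorphism $\varphi_{p'}\mapsto r\varphi_p$, where $r\in K$, $p=(z,\zeta)$, and $p'=(z',\zeta')$. The function
$$
G=\frac{\theta(z'+x)}{r\,\theta(z+x)}\,e^{x_j(\zeta'-\zeta)}
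$$
is annihilated by $\d_j$. Its logarithmic derivatives are Abelian functions annihilated by $\d_j$, hence constants. So $G$ has neither zeros nor poles, and the two translates of $\Theta$ are linearly equivalent. It follows that we may take $z'=z$, that $r$ is constant, and that $\zeta'=\zeta$.

We may thus assume that $Z$ is supported at $p$, with maximal ideal $\mathfrak m$. It remains to show that $h(\mathfrak mH_Z)=0$ for every homomorphism $h$. Suppose not. Composing $h$ with multiplication by a suitable element of $\O_Z$, we arrange that $h(\mathfrak m^2H_Z)=0$ and still $h(\mathfrak mH_Z)\ne0$. By the previous paragraph, $h(b\varphi)=v(b)\varphi_p$ for $b\in\mathfrak m$, where $v=(V,v_0)$ is a nonzero constant tangent vector at $p$. Write $h(\varphi)=r\varphi_p$. Applying $h$ to the identity $\nabla_j\varphi=(\d_j\log\varphi+\zeta_j)\varphi$ gives
$$
\d_j\bigl(\d_V\log\theta(z+x)+v_0x_j-r\bigr)=0 .
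$$
The derivatives of the function in parentheses are Abelian functions annihilated by $\d_j$, so this function is affine. Comparing periods gives $V=0$. Then $r$ is constant and $v_0=0$, a contradiction. This proves Lemma~5.

\medskip
Fix a point $x^0\in\Theta$ at which all $\theta_j=\d_j\theta$ are nonzero. From now on orders of poles are taken along $\Theta$ near $x^0$. Put $\mu_T=\sum_{j\in T}m_j$, and let $L_T^*$ be the formal adjoint of $L_T$.

\medskip
{\bf Lemma 6.}
{\sl There are positive integers $e_1,\dots,e_g$ with the following properties.

{\rm(a)} The curve $\sigma(C_j)$ generates $X$, and $\Theta\cdot\sigma_*C_j=e_jg$.

{\rm(b)} If $f$ has a pole of order exactly $d\ge0$ and $d\ne\sum_{j\in T}e_j$, then $L_T^*f$ has a pole of order exactly $d+\mu_T$.}

{\sc Proof.}
Write $z=\sum V_jw_j+O(|w|^2)$ at $o$, and put $e_j=-(\d_{V_j}\theta/\theta_j)(x^0)$. Fix $T$ and abbreviate $\mu=\mu_T$, $e=\sum_{j\in T}e_j$. By the bound on the poles of the $a_\beta$, for holomorphic $f$ we have
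$$
L_T(\theta^sf)=(I(s)f+O(\theta))\theta^{s-\mu},\qquad
L_T^*(\theta^sf)=(I(\mu-1-s)f+O(\theta))\theta^{s-\mu},
$$
where $I$ is a polynomial whose coefficients are functions on $\Theta$.

To compute $I$ at $x^0$, put $x=x^0+\delta\sum_{j\in T}y_jU_j$ and $w_j=\delta/\theta_j(x^0)$, $j\in T$, in the equation for $L_T$. Let $\delta\to0$, and set $\tau=\sum\theta_j(x^0)y_j$. Up to a constant factor, the eigenfunction tends to
$$
\psi_0=\Bigl(1-\frac e\tau\Bigr)\exp\tau=\sum_{s\ge-1}\frac{s+1-e}{(s+1)!}\,\tau^s .
$$
The equation becomes $\tau^{-\mu}I(\tau\d_\tau)\psi_0=\kappa\psi_0$ with $\kappa=\prod_{j\in T}\theta_j(x^0)^{m_j}$. Comparing coefficients, we obtain
$$
I(s)=\kappa\,(s+1)s\cdots(s+2-\mu)\,\frac{s+1-\mu-e}{s+1-e}.
$$
Since $I$ is a polynomial, $e$ is a nonnegative integer. For $d\ge0$, the number $\mu-1+d$ is a root only if $d=e$. Taking $T=\{j\}$, we see that $e_j$ is an integer, so it does not change when $x^0$ moves. This gives (b). It also shows that $\d_{V_j}\theta+e_j\theta_j$ vanishes on $\Theta$, whence $V_j=-e_jU_j$.

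Suppose that $\sigma(C_j)$ is a point. Then $C_j$ is a fiber $\CP^1$ of $B_j$. It is smooth and is cut out in $Y$ by $g-1$ equations, so $Y$ is smooth along it. Its normal bundle is trivial. Hence its deformations cover $Y$, which is impossible for a variety birational to $X$.

So $\sigma(C_j)$ is a curve. Assign to $x$ minus the sum in $X$ of the zeros of $\theta(z+x)$ on the normalization of $C_j$. Up to a translation, this is an endomorphism $E$ of $X$. Its image lies in the Abelian subvariety generated by $\sigma(C_j)$. Its differential is
$$
dE(U)=\sum{\rm Res}\ \d_U\log\theta(z+x)\,dz,
$$
where $x$ is general and the sum is over the zeros. Each term is a linear map of trace 1, so ${\rm tr}\,dE=\Theta\cdot\sigma_*C_j$. The differential $(\d_j\log\theta(z+x)+\zeta_j)\,dz$ is single-valued, and its only other pole is $o$, with residue $V_j$. Hence $dE(U_j)=e_jU_j$. By the assumption on $U_j$, the endomorphism $E$ is multiplication by $e_j$. Therefore $\Theta\cdot\sigma_*C_j=e_jg$, so $e_j>0$ and $E$ is surjective. This proves Lemma~6.

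\medskip
By the Matsusaka--Ran criterion [17, 11.8.1], an indecomposable $X$ is a Jacobian if it is generated by an effective 1-cycle of degree $g$ with respect to $\Theta$. So it remains to prove that some $e_j$ equals 1.

Let $\O$ be the ring of germs of holomorphic functions at $x^0$ and $\K$ its field of fractions. Let $\F_\alpha$ be the sheaf on $Y$ of sections of $\L_x(\sum\alpha_jF_j)$ that depend holomorphically on $x$ near $x^0$. Then $M_\alpha=H^0(Y,\F_\alpha)$ is a finitely generated $\O$-module, and $\nabla_jM_\alpha\subset M_{\alpha+\ep_j}$.

Fujita's theorem [15, Theorem 1.4.35] states that for an ample $F$ and a coherent sheaf ${\cal G}$ there is an $r$ such that ${\cal G}(rF)\otimes{\cal N}$ has no higher cohomology for any nef line bundle ${\cal N}$. By base change, ${\cal G}\otimes\F_\alpha$ has no higher cohomology when all $\alpha_j\ge r$. We refer to such $\alpha$ as {\it large}.

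\medskip
{\bf Lemma 7.}
{\sl {\rm(a)} For large $\alpha$ we have $M_{\alpha+\ep_j}=M_\alpha+\nabla_jM_\alpha$.

{\rm(b)} Let $l$ be large, $\alpha=(l+1,\dots,l+1)$, and $\Pi=\{0,\dots,l-1\}^g$. Every family $h_\beta\in M_\alpha$, $\beta\in\Pi$, can be written as
$$
h_\beta=\sum_{j=1}^g\bigl(\nabla_jf^j_\beta-f^j_{\beta+\ep_j}\bigr), \eqno{(6)}
$$
where $f^j_\beta\in M_{\alpha-\ep_j}$ for $\beta\in\Pi\cup(\Pi+\ep_j)$.}

{\sc Proof.}
For any $\alpha$ and $l\ge1$ consider the sequence of sheaves
$$
0\to\F_\alpha\to\F_{\alpha+l\ep_j}^{\oplus(l+1)}\to\F_{\alpha+(l+1)\ep_j}^{\oplus l}\to0, \eqno{(7)}
$$
with the maps $f\mapsto(\nabla_j^sf)_{0\le s\le l}$ and $(f_s)\mapsto(\nabla_jf_s-f_{s+1})_{0\le s<l}$. We claim that it is exact. The operator $\nabla_j$ maps each quotient $\F_\beta/\F_{\beta-\ep_j}$ bijectively onto the next one, since it acts there as multiplication by $\zeta_j$. This gives exactness in the middle. Given local sections $h_0,\dots,h_{l-1}$ of $\F_{\alpha+(l+1)\ep_j}$, put $f_{s+1}=\nabla_jf_s-h_s$. By the same bijectivity, we can choose $f_0\in\F_{\alpha+l\ep_j}$ so that $f_l\in\F_{\alpha+l\ep_j}$. Descending induction then puts all $f_s$ in this sheaf. So (7) is exact, and the case $l=1$ gives (a).

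The operators $\nabla_j$ commute. Applying (7) successively for $j=1,\dots,g$, we obtain a resolution of $\F_0$ of length $g$. Its terms have no higher cohomology when $l$ is large, and its last differential is (6), up to signs. So the cokernel of (6) is $H^g(Y,\F_0)$.

Since $\sigma$ is birational, $\sigma_*\O_Y=\O_X$, and for $i\ge1$ the support of $R^i\sigma_*\O_Y$ has dimension less than $g-i$. Also $H^g(X,\L_x)=0$. The Leray spectral sequence gives $H^g(Y,\L_x)=0$ for all $x$. Hence $H^g(Y,\F_0)=0$. This proves Lemma~7.

\medskip
Expand $f\in M_\alpha$ at $o$ as $\sum_{\beta\le\alpha}b_\beta w^{-\beta}$, $b_\beta\in\O$. Define $\chi_\gamma$ and $c_\beta(f)$ by writing the following operators with their coefficients on the right:
$$
S^{-1}=\sum_{\gamma\ge0}\d^{-\gamma}\circ\chi_\gamma,\qquad
P_f=\Bigl(\sum b_\beta\d^\beta\Bigr)S^{-1}=\sum_{\beta\le\alpha}\d^\beta\circ c_\beta(f).
$$
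The map $f\mapsto P_f$ extends $\K$-linearly to $\K M_\alpha$. We have $P_\varphi=1$ and $P_{\nabla_jf}=\d_jP_f$. Moreover, for $f\in M_\alpha$,
$$
c_\beta(\nabla_jf)=c_{\beta-\ep_j}(f),\qquad
c_\beta(f)\in\sum_{\gamma\le\alpha-\beta}\O\chi_\gamma. \eqno{(8)}
$$
Fix $\gamma$ and apply Fujita's theorem to a power of the ideal of $o$. For all large $\alpha$ we obtain $h\in M_\alpha$ with the expansion $w^{-\alpha}(1+O(|w|^{|\gamma|+1}))$. For this $h$,
$$
c_{\alpha-\gamma}(h)=\chi_\gamma. \eqno{(9)}
$$

{\bf Lemma 8.}
{\sl Every $P_f$ is a differential operator: $c_\beta(f)=0$ if some $\beta_j<0$.}

{\sc Proof.}
Fix $j$. Take $r\ge0$ from Fujita's theorem for the kernel of the map $\bigoplus_{i\ne j}\O_Y(-F_i)\to\O_Y$, whose image is the ideal of $C_j$. If all $\alpha_i\ge r$, then a section that vanishes on $C_j$ lies in $\sum_{i\ne j}M_{\alpha-\ep_i}$. So Lemma~5 gives
$$
\K M_\alpha\subset\K[\nabla_j]\varphi+\sum_{i\ne j}\K M_{\alpha-\ep_i}.
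$$
Iterating, we write any $f$ as an element of $\K[\nabla_j]\varphi$ plus elements of spaces $\K M_{\alpha'}$, each of which has $\alpha'_i<r$ for some $i\ne j$. Hence $c_\beta(f)=0$ if $\beta_j<0$ and $\beta_i\ge r$ for all $i\ne j$. Now apply this to $\prod_{i\ne j}\nabla_i^sf$ with large $s$. By the first formula in (8), the restriction on the $\beta_i$ disappears. This proves Lemma~8.

\medskip
{\bf Lemma 9.}
{\sl Put $e=e_1+\dots+e_g$. The largest order of a pole of the functions $\chi_\gamma$ is $e$. If $\gamma_j\le1$, then $\chi_\gamma$ has a pole of order at most $e-e_j+1$.}

{\sc Proof.}
By Lemma~7(a), $\bigcup M_\alpha$ is finitely generated over $\O[\nabla_1,\dots,\nabla_g]$. By Lemma~8, each generator has finitely many nonzero $c_\beta$. Multiplying $P_f$ on the left by $\d_j$ or by an element of $\O$ does not raise the largest order of a pole of the $c_\beta(f)$. So these orders are bounded. By (9), the orders of the poles of the $\chi_\gamma$ are bounded as well.

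Put $\chi=\sum\chi_\gamma w^\gamma$. The adjoint of (5) gives
$$
(L^*-\lambda)\Bigl(\chi\exp\bigl(-\textstyle\sum x_i\zeta_i\bigr)\Bigr)=0. \eqno{(10)}
$$
Let $d\ge0$ be the largest order of a pole in $\chi$. Neither $\lambda$ nor the derivatives of the exponential contribute to the pole of order $d+|m|$ in (10). So $d=e$ by Lemma~6(b).

Let $T$ consist of all indices except $j$. Expand
$$
\chi=\chi^0+w_j\chi^1+\dots,\qquad
\lambda=w_j^{-m_j}(\lambda_T+w_j\lambda'+\dots),
$$
$$
L=L_T\d_j^{m_j}+L'\d_j^{m_j-1}+\dots,
$$
and put $\Psi^s=\chi^s\exp(-\sum_{i\in T}x_i\zeta_i)$. The two lowest powers of $w_j$ in (10) give
$$
(L_T^*-\lambda_T)\Psi^0=0,\qquad
(L_T^*-\lambda_T)\Psi^1=(m_j\d_jL_T^*-L'^*+\lambda')\Psi^0 .
$$
By Lemma~6(b), the pole of $\chi^0$ has order $e-e_j$. The operator on the right has weight at most $\mu_T+1$. So the right-hand side has a pole of order at most $e-e_j+1+\mu_T$. By Lemma~6(b) again, the pole of $\chi^1$ has order at most $e-e_j+1$. This proves Lemma~9.

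\medskip
{\sc Proof of Theorem 2.}
Suppose that all $e_j\ge2$. Let $\rho:\K\to\K/\theta^{1-e}\O$ be the quotient map. By (8) and Lemmas~8 and~9, for $f\in M_\alpha$ we have
$$
\rho\,c_\beta(f)=0\quad\mbox{if }\ \beta_j<0\ \mbox{ or }\ \beta_j\ge\alpha_j-1\ \mbox{ for some }j. \eqno{(11)}
$$
Take $l$, $\alpha$, and $\Pi$ as in Lemma~7(b), and consider the sum $\sum_{\beta\in\Pi}\rho\,c_\beta(h_\beta)$. Substitute (6). By (8), the contribution of $f^j$ telescopes to
$$
\sum_{\beta\in\Pi,\ \beta_j=0}\rho\,c_{\beta-\ep_j}(f^j_\beta)
-\sum_{\beta\in\Pi,\ \beta_j=l-1}\rho\,c_\beta(f^j_{\beta+\ep_j}).
$$
Both sums vanish by (11), since $f^j_\beta\in M_{\alpha-\ep_j}$. Hence $\rho\,c_\beta(h)=0$ for all $h\in M_\alpha$ and all $\beta\in\Pi$.

On the other hand, Lemma~9 gives a $\gamma$ with $\rho\chi_\gamma\ne0$, and for it all $\gamma_j\ge2$. For large $l$ we have $\alpha-\gamma\in\Pi$, and (9) gives $h\in M_\alpha$ with $\rho\,c_{\alpha-\gamma}(h)\ne0$. This is a contradiction. So some $e_j=1$, and $X$ is a Jacobian by Lemma~6(a) and the Matsusaka--Ran criterion. This proves Theorem~2.

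\section{An Explicit Operator of Fourth Order}

For $n=2$ the eigenfunctions of Section~3 are built from two points of a curve. Here we use the same idea on the spectral curve of the sinh-Gordon equation, where the operator can be found directly.

Let $\d$ and $\db$ be the complex derivatives on $\R^2=\C$, and let $u$ be a smooth real doubly periodic solution of
$$
\d\db u+4\sinh u=0. \eqno{(12)}
$$
This equation is the compatibility condition of the system
$$
\d\binom ab=\begin{pmatrix}-\frac14\d u&\nu^{-1}e^{u/2}\\ e^{-u/2}&\frac14\d u\end{pmatrix}\binom ab,\qquad
\db\binom ab=\begin{pmatrix}\frac14\db u&-e^{-u/2}\\ -\nu e^{u/2}&-\frac14\db u\end{pmatrix}\binom ab .
$$
By the theorem of Hitchin and of Pinkall and Sterling~[18,\,19], the Bloch solutions of this system and their multipliers are parametrized by the points with $\nu\ne0,\infty$ of a compact Riemann surface $\Gamma$, a double cover of the $\nu$-sphere. Genus 2 occurs, for instance, for the Wente tori (see~[20]).

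The {\it Bloch variety} of a doubly periodic operator is the set of triples formed by the two multipliers and the eigenvalue of a Bloch eigenfunction.

\medskip
{\bf Theorem 3.}
{\sl Let $L=(e^u\d\db+2)(e^{-u}\d\db+2)$. Let $(a,b)$ and $(a',b')$ be the Bloch solutions at points $P,P'\in\Gamma$ with $\nu\ne\pm\nu'$. Then $f=ab'-ba'$ is a nonzero Bloch function, and
$$
Lf=\lambda f,\qquad \lambda=2+\frac\nu{\nu'}+\frac{\nu'}\nu .
$$
In general position $f$ determines $P+P'\in\Gamma^{(2)}$. The Bloch variety of $L$ is the closure of the set of points so obtained. Each of its levels $\lambda={\rm const}\ne4$ is the image of an algebraic curve in $\Gamma^{(2)}$.}

\medskip
Functions of this form occur in Bobenko's formula for surfaces of constant mean curvature in $S^3$~[20]. The operator $L$ is real and elliptic; we do not claim that it is self-adjoint.

{\sc Proof.}
Let $\nu\ne\nu'$. Put $s^2=\nu\nu'$, $c=(\nu+\nu')/s$, and $h=(\nu ab'-\nu'ba')/s$. For any two solutions of the linear system,
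$$
\db f=se^u\d h=(\nu-\nu')e^{u/2}aa',\qquad
\db h=se^{-u}\d f=-\frac{\nu-\nu'}s\,e^{-u/2}bb'. \eqno{(13)}
$$
We also have
$$
\db(e^{u/2}bb')=-e^u(\nu ab'+\nu'ba'),\qquad
\db(e^{-u/2}aa')=-e^{-u}(ab'+ba').
$$
These identities give
$$
(e^{-u}\d\db+2)f=ch,\qquad (e^u\d\db+2)h=cf. \eqno{(14)}
$$
Hence $Lf=c^2f=\lambda f$.

Consider the system formed by (14) and the equations
$$
\db f=se^u\d h,\qquad \db h=se^{-u}\d f. \eqno{(15)}
$$
It expresses all derivatives of $f,h,\d f,\d h$ through these four functions, so its solution space has dimension at most 4. By (13), these functions determine $ab',ba',aa',bb'$. So the solution space is exactly the tensor product of the solution spaces for $\nu$ and $\nu'$. If $c\ne0$, then $f$ determines $h$. Thus $f\ne0$. Moreover, $f$ determines $(c,h)$ up to a common sign, then $s$ by (15), and so the pair $\{\nu,\nu'\}$ and the two Bloch solutions up to factors.

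Conversely, suppose that $L$ has a Bloch eigenfunction with eigenvalue $c^2\ne4$. Then the space $W$ of solutions of (14) with the same multipliers is nonzero. For $c=0$ this holds because one of the two factors of $L$ has a kernel. By ellipticity $W$ is finite-dimensional. For $(f,h)\in W$ define $(\tilde f,\tilde h)$ by
$$
c\tilde h-2\tilde f=e^{-u}\db(e^u\db h),\qquad
c\tilde f-2\tilde h=e^u\db(e^{-u}\db f).
$$
By (12) and (14), applying $\d$ to the right-hand sides gives $ce^{-u}\db f-2e^u\db h$ and $ce^u\db h-2e^{-u}\db f$. Therefore
$$
\d\tilde f=e^u\db h,\qquad \d\tilde h=e^{-u}\db f,
$$
and applying $\db$ shows that $(\tilde f,\tilde h)\in W$. This endomorphism of $W$ is injective, since $\db f=\db h=0$ and (14) imply $f=h=0$. Take an eigenvector, with eigenvalue $s\ne0$. It satisfies (15). So it lies in the tensor product for the distinct roots $\nu,\nu'$ of $t^2-cst+s^2$. Its multipliers are then the products of those at two points $P,P'$ over $\nu,\nu'$. Thus the level $\lambda=c^2$ is the image of the curve $(\nu+\nu')^2=\lambda\nu\nu'$.

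The Bloch variety is the zero set of a holomorphic function, and a periodic Schr\"odinger operator cannot have Bloch solutions at one energy for all multipliers (see~[21] for both facts). Up to nonvanishing factors, both $L$ and
$$
L-4=e^u(\d\db+4\cosh u)e^{-u}\d\db
$$
are products of two Schr\"odinger operators. So the planes $\lambda=0$ and $\lambda=4$ are not components of the Bloch variety, and it is the closure of its part with $\lambda\ne0,4$. This proves Theorem~3.

\bigskip
{\bf References.}

[1] Nakayashiki A., Structure of Baker--Akhiezer modules of principally polarized Abelian varieties, commuting partial differential operators and associated integrable systems, Duke Math. J., 1991, vol. 62, 315--358.

[2] Dubrovin B. A., Krichever I. M., and Novikov S. P., The Schr\"odinger equation in a periodic field and Riemann surfaces, Soviet Math. Dokl., 1976, vol. 17, 947--952.

[3] Feldman J., Kn\"orrer H., and Trubowitz E., There is no two-dimensional analogue of Lam\'e's equation, Math. Ann., 1992, vol. 294, 295--324.

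[4] Mironov A. E., Commutative rings of differential operators connected with two-dimensional Abelian varieties, arXiv:math/0110291.

[5] Mironov A. E., Real commuting differential operators connected with two-dimensional Abelian varieties, arXiv:math-ph/0211005.

[6] Rothstein M., Dynamics of the Krichever construction in several variables, arXiv:math/0201066.

[7] Kasman A. and Previato E., Commutative partial differential operators, Physica D, 2001, vol. 152--153, 66--77.

[8] Chalykh O. A. and Veselov A. P., Commutative rings of partial differential operators and Lie algebras, Comm. Math. Phys., 1990, vol. 126, 597--611.

[9] Chalykh O., Etingof P., and Oblomkov A., Generalized Lam\'e operators, Comm. Math. Phys., 2003, vol. 239, 115--153.

[10] Kurke H., Osipov D., and Zheglov A., Commuting differential operators and higher-dimensional algebraic varieties, Selecta Math., 2014, vol. 20, 1159--1195.

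[11] Shiota T., Characterization of Jacobian varieties in terms of soliton equations, Invent. Math., 1986, vol. 83, 333--382.

[12] Krichever I. M., Characterizing Jacobians via trisecants of the Kummer variety, Ann. of Math., 2010, vol. 172, 485--516.

[13] Krichever I. M., Methods of algebraic geometry in the theory of non-linear equations, Russian Math. Surveys, 1977, vol. 32, N. 6, 185--213.

[14] Fay J. D., Theta Functions on Riemann Surfaces, Lecture Notes in Math., vol. 352, Springer, 1973.

[15] Lazarsfeld R., Positivity in Algebraic Geometry I, II, Springer, 2004.

[16] Treibich A., Tangential polynomials and elliptic solitons, Duke Math. J., 1989, vol. 59, 611--627.

[17] Birkenhake C. and Lange H., Complex Abelian Varieties, 2nd ed., Springer, 2004.

[18] Hitchin N. J., Harmonic maps from a 2-torus to the 3-sphere, J. Differential Geom., 1990, vol. 31, 627--710.

[19] Pinkall U. and Sterling I., On the classification of constant mean curvature tori, Ann. of Math., 1989, vol. 130, 407--451.

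[20] Bobenko A. I., All constant mean curvature tori in $R^3$, $S^3$, $H^3$ in terms of theta-functions, Math. Ann., 1991, vol. 290, 209--245.

[21] Kuchment P., Floquet Theory for Partial Differential Equations, Birkh\"auser, 1993.

\end{document}
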